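# Bordering and twisting: a short proof of the Boralevi–Mezzetti theorem on skew-symmetric matrices of constant rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boralevi and Mezzetti determined, in the stable range, the possible Chern classes of the cokernel of a skew-symmetric matrix of linear forms on $\mathbb P^2$ of constant corank 2. We give a short, self-contained and constructive proof. It consists of two operations on matrices and an induction with two cases. The same operations also settle the unstable range.

## 1. Introduction

We work over $\mathbb C$, on the plane $\mathbb P^2$ with coordinates $x_0,x_1,x_2$. Following [BM], a pair of integers $(c,y)$ is *$m$-effective* if there is a skew-symmetric matrix of linear forms
$$A:\mathcal O(-1)^{2c+2}\longrightarrow \mathcal O^{2c+2}$$
of rank $2c$ at every point, whose cokernel has Chern classes $c_1=c$ and $c_2=y$. We allow $c=0$.

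**Theorem 1** (Boralevi–Mezzetti [BM, Theorem 4.1 and Proposition 3.2]). *Let $c\ge1$ and $y>c^2/4$. Then $(c,y)$ is $m$-effective if and only if $y\le\binom{c+1}{2}$. In that case a matrix can be constructed explicitly.*

**Previous work.** The cases $c=2$ and $c=3$ were treated by Manivel–Mezzetti [MM] and Fania–Mezzetti [FM]. The only proof of Theorem 1 that I know is the original one; see also the survey [M].

That proof takes direct sums of matrices presenting the bundles $\mathcal O(i)$ and $Q=T_{\mathbb P^2}(-1)$, and reduces the corank to 2 by a projection theorem from [FM]. The difficulty is to reach every value of $y$. For $y\ge\binom c2$ it follows Le Potier [LP]. For $y<\binom c2$ it expands $\binom c2-y$ in triangular numbers by a five-step algorithm. The algorithm is justified by an inductive estimate, together with a brute-force computation for the values $\binom c2-y<300$.

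**What is new.** We show that if $E$ is the cokernel of a skew-symmetric linear matrix of constant rank, then so is $E(1)$. The new matrix is given by a one-line formula. Twisting preserves $c_1^2-4c_2$, so this reduces the whole difficult range $y<\binom c2$ to smaller $c$. The remaining range is handled by adding two rows and columns to a matrix.

The proof needs no decomposition of integers, estimate, machine computation, projection theorem or moduli space. It occupies Sections 2–4. Section 5 adds the full answer in the unstable range, which [BM] gives for $c\le8$.

**Theorem 2.** *Let $c\ge0$ and $y\le c^2/4$. Then $(c,y)$ is $m$-effective if and only if, for some integer $k$ with $0\le k\le c/2$,*
$$0\le y-k(c-k)\le\binom{k+1}{2}.$$

The obstruction here is essentially that of [BM, Proposition 5.1]. To my knowledge, the sufficiency is new.

**Sources of the ideas.** Bordering amounts to adding the block $Q$ of [BM] and projecting as in [FM], carried out by hand. Twisting rests on the principle that a symmetric pairing on a graded module in three variables produces a skew-symmetric matrix. This goes back to Buchsbaum and Eisenbud [BE] and was extended to modules by Kunte [K]. El Khoury and Kustin [EK] gave explicit formulas for linearly presented Gorenstein ideals. Related constructions of constant rank matrices from bundles appear in [BFM] and [BFL]. No result from these papers is used below.

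## 2. Preliminaries

Let $V$ be a finite-dimensional vector space. We view elements of $\Lambda^2V$ as skew-symmetric maps $V^*\to V$, by the rule $(v\wedge w)\varphi=\varphi(v)w-\varphi(w)v$. Every $\omega\in\Lambda^2V$ can be written as $v_1\wedge v_2+\dots+v_{2r-1}\wedge v_{2r}$ with independent $v_i$. For any such expression, $\operatorname{im}\omega$ is the span of the $v_i$. In particular $\omega\in\Lambda^2(\operatorname{im}\omega)$.

A skew-symmetric matrix of linear forms is a linear map $p\mapsto A(p)$ from $\mathbb C^3$ to $\Lambda^2V$. If its rank is the same for all $p\neq0$, the cokernel $E$ of $A:V^*\otimes\mathcal O(-1)\to V\otimes\mathcal O$ is a vector bundle, with fibres $V/\operatorname{im}A(p)$. We call such bundles *skew*. They have the following two standard properties. Write $I=\operatorname{im}A$.

**(a)** *The rank of $A$ is $2c_1(E)$.* Indeed, skew-symmetry gives $I\cong I^*(-1)$, so $\operatorname{rk}I=-2c_1(I)=2c_1(E)$. Hence the $m$-effective pairs are exactly the Chern classes of skew bundles of rank 2.

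**(b)** *$E$ is globally generated, and $H^1(E(-1))=H^2(E(-1))=0$.* Indeed, $E=(V\otimes\mathcal O)/I$, so $H^i(E(-1))\cong H^{i+1}(I(-1))$. The group $H^2(I(-1))$ is a quotient of $V^*\otimes H^2(\mathcal O(-2))=0$, and $H^3$ vanishes on a surface.

## 3. The two operations

**Lemma 3 (bordering).** *If $(c,y)$ is $m$-effective, then so is $(c+1,\,y+c+1)$.*

*Proof.* Let $A$ be a matrix for $(c,y)$ on the space $V$, and let $L$ be the line $x_0=0$. Choose $a,b\in V$ such that
$$p_1a+p_2b\notin\operatorname{im}A(p)\qquad\text{for all }p\in L.\tag{1}$$
A general pair works, because each point of the curve $L$ excludes a subspace of codimension 2 in $V\oplus V$. On $V\oplus\mathbb Ce\oplus\mathbb Cf$ define
$$A'(p)=A(p)+f\wedge(p_0e+p_1a+p_2b).$$
The vectors $f$ and $p_0e+p_1a+p_2b$ are independent modulo $\operatorname{im}A(p)$. This is clear if $p_0\ne0$, and follows from (1) if $p_0=0$. So $A'$ has constant corank 2, and
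$$\operatorname{im}A'\cong\operatorname{im}A\oplus\mathcal O\oplus\mathcal O(-1).$$
The Chern polynomial of its cokernel is therefore
$$\frac{1+ct+yt^2}{1-t}\equiv1+(c+1)t+(y+c+1)t^2\pmod{t^3}.\qquad\square$$

**Lemma 4 (twisting).** *Let $E$ be a globally generated vector bundle on $\mathbb P^2$ with $H^1(E(-1))=0$. Then $E(1)$ is skew. In particular, by (b), if $(c,y)$ is $m$-effective, then so is $(c+2,\,y+c+1)$.*

*Proof.* Put $M_k=H^0(E(k))$.

*A pairing.* Evaluating sections at a point and applying a linear form on the fibre gives a functional on $M_0$. Only the zero section is killed by all these functionals, so we can choose among them a basis $\varepsilon_1,\dots,\varepsilon_d$ of $M_0^*$. Let $s_1,\dots,s_d$ be the dual basis of $M_0$.

Represent the point used for $\varepsilon_i$ by a vector $q_i\in\mathbb C^3$. This identifies the fibres of all the $E(k)$ at that point, and so extends $\varepsilon_i$ to all the $M_k$, with $\varepsilon_i(\ell s)=\ell(q_i)\varepsilon_i(s)$ for every linear form $\ell$. Set $\langle s,s'\rangle=\sum_i\varepsilon_i(s)\varepsilon_i(s')$. Then the $s_i$ are an orthonormal basis of $M_0$, and
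$$\langle\ell s,s'\rangle=\langle s,\ell s'\rangle .$$

*The matrix.* Define
$$V=\{w\in M_1:\ \langle w,u\rangle=0\text{ for all }u\in M_{-1}\}$$
and
$$A(p)=\sum_i\big(p_0\,x_1s_i\wedge x_2s_i+p_1\,x_2s_i\wedge x_0s_i+p_2\,x_0s_i\wedge x_1s_i\big)\in\Lambda^2M_1.\tag{2}$$
Fix $p\ne0$, and let $N_p\subset M_1$ be the space of sections vanishing at $p$. We claim that
$$\operatorname{im}A(p)=V\cap N_p\qquad\text{and}\qquad V+N_p=M_1.\tag{3}$$
This proves the lemma. Indeed, (3) shows that $A(p)\in\Lambda^2V$, and that the evaluation map $V\to M_1/N_p=E(1)|_p$ is onto with kernel $\operatorname{im}A(p)$.

*Proof of (3).* Choose linear forms $\ell,m$ whose coefficient vectors have cross product $p$. They generate the ideal $\mathcal I_p$, and $A(p)=\sum_i\ell s_i\wedge ms_i$. Take sections in the Koszul sequence
$$0\to E(-1)\to E\oplus E\to\mathcal I_p\otimes E(1)\to0.$$
Since $H^1(E(-1))=0$, we obtain the exact sequence
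$$0\to M_{-1}\xrightarrow{\ u\mapsto(mu,\,-\ell u)\ }M_0\oplus M_0\xrightarrow{\ (s,s')\mapsto\ell s+ms'\ }N_p\to0.\tag{4}$$

For $\varphi\in M_1^*$ we have $A(p)\varphi=\ell g+mh$, where
$$g=-\sum_i\varphi(ms_i)s_i,\qquad h=\sum_i\varphi(\ell s_i)s_i.$$
As the $s_i$ are orthonormal, these two equations are equivalent to
$$\varphi(\ell s+ms')=\langle h,s\rangle-\langle g,s'\rangle\qquad\text{for all }s,s'\in M_0.$$
By (4), a given pair $(g,h)\in M_0\oplus M_0$ arises from some $\varphi$ exactly when the right-hand side vanishes on all pairs $(s,s')=(mu,-\ell u)$. This condition reads
$$0=\langle h,mu\rangle+\langle g,\ell u\rangle=\langle\ell g+mh,u\rangle\qquad\text{for all }u\in M_{-1},$$
that is, $\ell g+mh\in V$. The elements $\ell g+mh$ fill $N_p$, so $\operatorname{im}A(p)=V\cap N_p$.

Finally, the map $M_0\to M_{-1}^*$ given by $s\mapsto\langle\ell s,\cdot\rangle$ is the transpose of the injection $\ell:M_{-1}\to M_0$. It is therefore onto, which gives
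$$M_1=V+\ell M_0.\tag{5}$$
This holds for every nonzero linear form $\ell$. For our $\ell$ we have $\ell M_0\subset N_p$, so $V+N_p=M_1$. $\square$

**Examples.** The bundle $\mathcal O$ is skew, by the $1\times1$ zero matrix. So $\mathcal O(n)$ and $\mathcal O\oplus\mathcal O(n)$ are skew for all $n\ge0$, and every pair $(n,0)$ is $m$-effective.

For $E=\mathcal O$, formula (2) gives the generic $3\times3$ skew-symmetric matrix. For $E=\mathcal O(1)$, evaluate at the three coordinate points. Then $V$ is the 5-dimensional space of harmonic quadrics, and
$$A(1,0,0)=x_0x_1\wedge x_0x_2+(x_1^2-x_2^2)\wedge x_1x_2.$$
Its image consists of the harmonic quadrics vanishing at $(1,0,0)$, as (3) asserts.

## 4. Proof of Theorem 1

**Necessity.** By (b) and Riemann–Roch, $0\le h^0(E(-1))=\chi(E(-1))=\binom{c+1}2-y$.

**Sufficiency.** We show by induction on $c\ge0$ that $(c,y)$ is $m$-effective in the slightly larger range
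$$\frac{c^2-1}{4}\le y\le\binom{c+1}2.\tag{6}$$
If $y=0$, then $c\le1$ and we take $\mathcal O\oplus\mathcal O(c)$. Otherwise $y\ge1$ and $c\ge1$, and there are two cases.

* **$y\le\binom c2$.** Then $c\ge2$. The pair $(c-2,\,y-c+1)$ satisfies (6), because it has the same value of $c^2-4y$, and $y-c+1\le\binom{c-1}2$. Twisting it gives $(c,y)$.

* **$y>\binom c2$.** The pair $(c-1,\,y-c)$ satisfies (6), because $\binom{c-1}2\le y-c\le\binom c2$ and $\binom{c-1}2-\frac{(c-1)^2-1}4=\frac{(c-2)^2}{4}\ge0$. Bordering it gives $(c,y)$.

For example, $(8,17)$ is reached by one bordering and three twists:
$$(1,0)\to(2,2)\to(4,5)\to(6,10)\to(8,17).$$

**Explicitness.** Both operations are given by formulas. We check that their inputs can be found by Gaussian elimination over $\mathbb Q$, with no generic choice.

For twisting we need the spaces $M_k$ and the functionals $\varepsilon_i$. Let $A$ be the current matrix, of size $2c+2$, with cokernel $E$. The map
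$$V\to\Lambda^{2c+1}V\cong V^*,\qquad v\mapsto v\wedge A(p)^{\wedge c},$$
has degree $c$ in $p$, kernel $\operatorname{im}A(p)$ and image $\ker A(p)$. It therefore identifies $M_k$ with the space of columns $s$ of forms of degree $c+k$ such that $As=0$. The $\varepsilon_i$ can be selected from the finitely many functionals that evaluate one entry of $s$ at a point $(1,\mu,\nu)$, with $\mu,\nu\in\{0,\dots,c\}$.

For bordering we carry along vectors $a,b\in V$ with the following property, which implies (1):

> As sections of $E|_L$, $a$ vanishes nowhere, and $a,b$ are independent wherever $x_2\ne0$.

* For the initial bundle $\mathcal O\oplus\mathcal O(c)$ with $c\le1$, take $a=(1,0)$ and $b=(0,x_2^c)$.
* After bordering, replace $(a,b)$ by $(e,a)$. This works because the new fibre at $p\in L$ is $\mathbb Ce\oplus\big(E|_p/\mathbb C(p_1a+p_2b)\big)$.
* After twisting, the pair $(x_1a+x_2b,\ x_2a)$ in $M_1$ has the required property. By (5), we can subtract elements of $x_0M_0$ to move both sections into the new space $V$. This does not change them on $L$.

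This completes the proof of Theorem 1. $\square$

## 5. The unstable range

*Proof of Theorem 2.* For sufficiency, we show by induction on $k$ that $(n+k,\,nk+j)$ is $m$-effective whenever $n\ge k\ge0$ and $0\le j\le\binom{k+1}2$. For $k=0$, take $\mathcal O\oplus\mathcal O(n)$. Now let $k\ge1$.

* If $j\le\binom k2$, twist the pair given by the triple $(n-1,\,k-1,\,j)$.
* If $j>\binom k2$, then $0\le j-k\le\binom k2$. Border the pair given by the triple $(n,\,k-1,\,j-k)$.

For necessity, let $E$ be a skew bundle of rank 2 with Chern classes $(c,y)$, where $y\le c^2/4$. The bundle $G=E(-\lceil c/2\rceil)$ has $c_1(G)\in\{0,-1\}$ and $c_2(G)\le0$. Riemann–Roch gives $\chi(G)=2+c_1(G)-c_2(G)>0$. Serre duality gives $h^2(G)=h^0(G(-c_1(G)-3))\le h^0(G)$. Hence $h^0(G)>0$. This is Schwarzenberger's classical argument.

Let $n$ be maximal with $H^0(E(-n))\ne0$, so that $n\ge c/2$, and put $k=c-n\le c/2$. By maximality, a nonzero section of $E(-n)$ vanishes on a finite, possibly empty, scheme $Z$. It gives an exact sequence
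$$0\to\mathcal O(n)\to E\to\mathcal I_Z(k)\to0,\qquad\deg Z=y-k(c-k).$$
Global generation of $E$ forces $k\ge0$. From $H^1(E(-1))=0$ and $H^2(\mathcal O(n-1))=0$ we get $H^1(\mathcal I_Z(k-1))=0$. Therefore
$$0\le\deg Z\le h^0(\mathcal O(k-1))=\binom{k+1}2.\qquad\square$$
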